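# Conic Electricity Markets without Strict Feasibility: Exact Cost Recovery and the Optimal Rate of Efficiency

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ratha et al. state that an electricity market with second-order cone bids has prices that ensure market efficiency, cost recovery and revenue adequacy. We show that equilibrium prices can fail to exist under their hypotheses, and we determine what holds instead. Every feasible market with bounded second-order cone or semidefinite bids has finite nodal prices that are revenue adequate, stable against all coalitions, and cost-recovering for everyone who can abstain. Under a price cap $R$, such prices can be chosen with total lost opportunity cost $O(R^{-1/(2^D-1)})$. The integer $D$ is an explicit function of the numbers of commodities $P$, hours $T$, nodes $N$ and state variables per bid $h$, and the exponent is optimal for all values of these parameters. It does not depend on the number of participants or on the number and size of their cones. If all participants can abstain, then $D=\binom{PT}{2}+PTh$ on every network.

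*Keywords:* OR in energy, spatial equilibrium, conic markets, lost opportunity cost, facial reduction

## 1. Introduction

Since Samuelson (1952), spatial markets have been cleared by maximizing welfare over a network and reading prices off a dual solution. In linear programming (LP), a dual solution exists whenever an optimal dispatch does. Ratha et al. (2021) proposed to clear electricity markets by second-order cone (SOC) programming, so that bids can express nonlinear physics and chance constraints. Their main result, Theorems 3 and 4, states that the optimal dispatch is still a competitive equilibrium, with market efficiency, cost recovery and revenue adequacy.

A conic program, however, need not have a dual solution. Which of these properties survive when it has none, and how much of the rest is lost?

### 1.1. Limitations of the Existing Guarantees

First, Ratha et al. derive their result from their Theorem 1, which says that a feasible market is strictly feasible in its cones. The auxiliary problem in that proof omits the balance equations, and the statement is false. Example 1 below satisfies all their hypotheses and has no equilibrium.

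Second, related pricing results start from multipliers. Ndrio et al. (2019) study revenue adequacy for the multipliers of AC dispatch and of its relaxations. Guo et al. (2026) price non-convex markets through a semidefinite relaxation. Misra et al. (2026) prove revenue adequacy for star-shaped networks under the Mangasarian–Fromovitz constraint qualification. These works address non-convexity, which we do not, but they do not cover markets that have no multipliers.

### 1.2. Towards Prices without Strict Feasibility

We measure the failure of equilibrium by lost opportunity cost, as Gribik et al. (2007) do for non-convex markets. Its link with the steepness of the value function goes back to Gale (1967).

The closest tools are facial reduction (Borwein and Wolkowicz, 1981) and the error bounds of Sturm (2000), Luo and Sturm (2000) and Lourenço (2021); see Nishijima et al. (2026) for recent refinements. They give a Hölder exponent $2^{-k}$, where $k$ counts facial reduction steps. Applied to a whole market, the general bounds on $k$ grow with the total number of cones or variables, and hence with the number of participants.

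We use these ideas on two levels, inside each bid and across the market. Lemma 2 is Sturm's argument with the steps counted by dimension. Our lower bound is assembled from chains of squares, familiar from Khachiyan's example and Sturm's.

### 1.3. Contributions

From a market design perspective, Theorem 1 proves cost recovery and revenue adequacy with no constraint qualification, together with stability against coalitions.

From a theoretical perspective, Theorems 2 and 3 determine the exact worst-case rate at which market efficiency is approached as the price cap grows. They cover all parameter values, with and without the hypothesis that Ratha et al. use for cost recovery.

From a practitioner's perspective, the results admit semidefinite bids, and Corollary 1 gives guarantees under conic network constraints. Ratha et al. left both extensions open.

**Paper organization.** Section 2 describes the market, Section 3 states the results, Section 4 presents the worst-case markets, and Section 5 concludes. Appendix A collects the duality facts and Appendix B contains the proofs.

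**Notation.** We write $a^+=\max\{a,0\}$, $\operatorname{ri}$ for the relative interior, and $\operatorname{dist}$ for Euclidean distance. Constants in $O(\cdot)$ may depend on the market.

## 2. A General Conic Market

### 2.1. Market Setting

**Commodities.** There are $P$ commodities and $T$ hours, so $m=PT$ goods are traded at each of $N$ nodes.

**Market participants.** Participant $i$, from a finite set $\mathcal I$, is located at node $n_i$ and chooses $q_i=(x_i,w_i)\in\mathbb R^m\times\mathbb R^h$. Here $x_i$ lists its net sales and $w_i$ its state variables. Put $d=m+h$.

The strategy set $\mathcal Q_i$ is compact and is described by finitely many linear, SOC and linear matrix inequalities in $q_i$. The cost $c_i:\mathbb R^d\to\mathbb R$ is convex, with $c_i(0)=0$. A participant *can abstain* if $0\in\mathcal Q_i$.

The bids of Ratha et al., which they also take to be bounded, have this form after a linear change of variables. Then $h$ is the largest dimension of the kernel of a map from decisions to sales. Their hypothesis for cost recovery says exactly that every participant can abstain.

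**Electricity network.** Given a power transfer distribution factor matrix $\Psi$ and line limits $\bar s>0$, the feasible nodal injections form the polyhedron

$$\mathcal Y=\Big\{\nu\in(\mathbb R^m)^N:\ \sum_n\nu_n=0,\quad \Big|\Psi\big(\textstyle\sum_p\nu_{npt}\big)_{n=1}^N\Big|\le\bar s\ \text{ for all }t\Big\}.$$

### 2.2. Market Clearing

Let $\sigma(q)=\big(\sum_{i:\,n_i=n}x_i\big)_{n=1}^N$. The market-clearing problem is

$$\mathcal M:\qquad v^*=\min\Big\{\sum_i c_i(q_i):\ q_i\in\mathcal Q_i,\ \sigma(q)\in\mathcal Y\Big\}.$$

If $\mathcal M$ is feasible, the minimum is attained. Fix an optimal dispatch $q^*$ and put $\nu^*=\sigma(q^*)$.

At prices $\pi\in(\mathbb R^m)^N$, participant $i$ earns $\mathrm{Prof}_i(\pi)=\pi_{n_i}^\top x_i^*-c_i(q_i^*)$. The network operator, indexed by $0$, earns the merchandising surplus $\mathrm{Prof}_0(\pi)=-\pi^\top\nu^*$. All payments sum to zero.

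**Definition 1 (Lost Opportunity Cost).** Let

$$L_i(\pi)=\max_{q_i\in\mathcal Q_i}\{\pi_{n_i}^\top x_i-c_i(q_i)\}-\mathrm{Prof}_i(\pi),\qquad L_0(\pi)=\sup_{\nu\in\mathcal Y}\pi^\top(\nu^*-\nu).$$

The total lost opportunity cost is $L=L_0+\sum_iL_i$. Its minimum over $\|\pi\|_\infty\le R$ is denoted by $L^*(R)$.

Prices support a competitive equilibrium, which is the meaning of market efficiency in Ratha et al., exactly when $L(\pi)=0$.

**Example 1 (A market without equilibrium).** Take one node, one hour and two commodities. There are three participants:

- Participant 1 has the constraint $\|(x_1,x_2+1)\|\le1$ and cost $\|x\|^2$.
- Participant 2 has $x_1\in[0,1]$, $x_2=0$ and cost $\|x\|^2$.
- Participant 3 has $x_1\in[-1,0]$, $x_2=0$ and cost $\|x\|^2+2x_1$.

All can abstain and all costs are strictly convex. Adding a common linear function makes the costs increasing on the strategy sets and merely shifts the prices.

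Nobody can sell commodity 2, so participant 1 is idle in every feasible dispatch. The other two optimally trade $1/2$, which forces the price of commodity 1 to be $1$. Whatever the price of commodity 2, participant 1 would earn $\theta+O(\theta^2)>0$ by choosing $(\sin\theta,\cos\theta-1)$ for small $\theta>0$. Hence no equilibrium exists.

## 3. Economic Interpretation and Equilibrium Analysis

### 3.1. Properties That Hold Exactly

For a coalition $S\subseteq\mathcal I\cup\{0\}$, let $W(S)$ be the largest surplus, that is, negative total cost, that its members can obtain by trading only among themselves. They may use the network only if $0\in S$. Put $W(S)=-\infty$ if no such trade is feasible.

**Definition 2 (Admissible Prices).** Prices $\pi$ are *admissible* if the following hold.

1. *Nodal structure:* $L_0(\pi)=0$, and $L_i(\pi)=0$ for every participant with a polyhedral strategy set and a linear cost.
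2. *Cost recovery:* $\mathrm{Prof}_i(\pi)\ge0$ for every participant who can abstain.
3. *Revenue adequacy:* $\mathrm{Prof}_0(\pi)\ge0$.
4. *Coalitional stability:* $\sum_{i\in S}\mathrm{Prof}_i(\pi)\ge W(S)$ for every $S$.

By LP duality, $L_0(\pi)=0$ gives the usual form of nodal prices: a system price for each commodity plus a congestion term. Property 4 says that the profits lie in the core of the market game of Shapley and Shubik (1969).

**Theorem 1 (Economic Properties).** *Let $\mathcal M$ be feasible. Then admissible prices exist, and $L^*(R)\to0$ as $R\to\infty$. Moreover, there is a constant $H$ such that, for all large $R$, some admissible $\pi$ satisfies*

$$\|\pi\|_\infty\le R,\qquad L(\pi)\le H\,L^*(R-1).$$

Thus requiring the four properties exactly does not slow the decay of the lost opportunity cost.

### 3.2. The Optimal Rate of Efficiency

For fixed $P$, $T$ and $h$, define

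$$D(N)=\binom m2+mh+(N-1)\sum_{j=1}^{T-1}(d-j)+\sum_{b=1}^{\min\{N-1,\;m-T\}}(d-bT)^+. \tag{1}$$

In particular, $D(1)=\binom m2+mh=\sum_{j=1}^m(d-j)$.

**Theorem 2 (Rate of Efficiency).** *Let $\mathcal M$ be feasible. Put $D=D(1)$ if some feasible dispatch leaves every line strictly below its limit, and $D=D(N)$ otherwise. If $D=0$, an equilibrium exists. If $D\ge1$, there is a constant $C$ such that, for all large $R$, some admissible $\pi$ satisfies*

$$\|\pi\|_\infty\le R,\qquad L(\pi)\le C\,R^{-1/(2^D-1)}.$$

If all participants can abstain, the zero dispatch is feasible and uncongested, so $D=D(1)$.

**Theorem 3 (Optimality).** *Fix $N,P,T\ge1$ and $h\ge0$ with $d\ge2$. Put $D=D(N)$ and $\gamma=2^{-D}$. There is a feasible market on a path network, with linear costs and only linear and three-dimensional SOC constraints, such that*

$$L^*(R)\ge(1-\gamma)\,(\gamma/R)^{1/(2^D-1)}\qquad\text{for all }R\ge1.$$

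*On every network there is such a market, with $D=D(1)$, in which all participants can abstain.*

The lower bound applies to all prices, admissible or not. The excluded case $d=1$ is the case $D=0$ of Theorem 2.

**Corollary 1 (Conic Networks).** *Replace $\mathcal Y$ by the projection of a compact set described by linear, SOC and linear matrix inequalities with $h_0$ state variables. Put*

$$D'=\binom{Nm}2+Nm\max\{h,h_0\}.$$

*If the market is feasible and $D'\ge1$, then for all large $R$ there are prices with $\|\pi\|_\infty\le R$ and $L(\pi)=O(R^{-1/(2^{D'}-1)})$ that satisfy properties 2 and 4. They also satisfy property 3 if $0\in\mathcal Y$.*

This covers the SOC and semidefinite relaxations of AC power flow with bounded variables. We do not claim that $D'$ is optimal for those networks.

**Remark 1 (Restricting the products).** Suppose that all participants can abstain. The proof of Theorem 2 yields a subspace $V\subseteq\mathbb R^m$ that contains every trade of every feasible dispatch. The market with the added rule $x_i\in V$ has an exact equilibrium. This is an instance of the idea behind hierarchic equilibria (Danilov and Sotskov, 1990; Florig, 2001).

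## 4. Worst-Case Studies

### 4.1. Local and Global Goods

For a bundle $x$, put $y_t=\sum_px_{pt}$, and put $z_{pt}=x_{pt}$ for $p\ge2$. In these coordinates, $\mathcal Y$ is given by

$$\sum_ny_n=0,\qquad \big|\Psi(y_{nt})_n\big|\le\bar s\ \text{ for all }t,\qquad \sum_nz_n=0.$$

The $T$ coordinates of $y$ at a node are its *local goods*. The $M=m-T$ coordinates of $z$ are *global goods*, which move freely between nodes. One unit of a local good is one unit of commodity 1.

### 4.2. The Markets of Theorem 3

Fix $0\le b\le\min\{N-1,M\}$ and put $N_0=N-b$.

**Network.** The nodes $1,\dots,N$ form a path with line limits $1$. If $N\ge2$, a fixed load takes one unit of each local good at node $1$, and a must-run unit supplies one unit at node $N$. The other participants can then move local goods only towards higher-numbered nodes.

**Order of the goods.** Let $B_n$ list the local goods of node $n$, by increasing hour for odd $n$ and by decreasing hour for even $n$. Number the global goods $z^1,\dots,z^M$, and list all goods as

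$$B_1,\ \dots,\ B_{N_0},\ z^1,\ B_{N_0+1},\ z^2,\ \dots,\ z^b,\ B_N,\ z^{b+1},\ \dots,\ z^M.$$

For $n<N_0$, the last good of $B_n$ and the first good of $B_{n+1}$ belong to the same hour, so the network can turn the former into the latter.

**Converters.** Every good, except the last good of each $B_n$ with $n<N_0$, is the *input* of one participant, called a converter. It is located at node $n$ if its input is in $B_n$, and at node $\min\{N_0+\beta,N\}$ if its input is $z^\beta$.

Suppose the input is the $r$-th in the list among the $m$ goods available at that node. The converter then has variables $u_0,\dots,u_{d-r}\in[0,1]$, subject to

$$u_l^2\le u_{l-1},\qquad l=1,\dots,d-r.$$

It buys $u_0$ units of its input, and $u_1,\dots,u_h$ are its state variables. The remaining $m-r$ variables are its sales of the later goods available at its node, with $u_{d-r}$ assigned to the next good in the list. It does not trade earlier goods.

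The converter of the last good has $r=m$ and cost $-u_h$. All other costs are zero.

**Sinks.** At each node, one more participant may buy any amount of each good, up to the number of converters.

The quadratic term $\binom m2$ in (1) arises because each converter uses all later goods as additional state variables. Table 1 gives some values.

| $P$ | $T$ | $D(1)$ | $D(24)$ |
|---|---|---|---|
| 1 | 1 | 0 | 0 |
| 2 | 1 | 1 | 2 |
| 2 | 2 | 6 | 77 |
| 2 | 24 | 1128 | 20196 |

*Table 1: The integer $D$ for bids without state variables.*

## 5. Concluding Remarks

Moving from linear to conic bids preserves cost recovery and revenue adequacy in every feasible market. It preserves market efficiency only in the limit of large prices, at the worst-case rate given by (1).

Our constants depend on the market. The worst-case instances are degenerate by design, and we make no claim about how often such instances occur in practice. The optimal exponent for the AC relaxations remains open.

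## Appendix A. Lagrangian Duality under a Price Cap

### A.1. Preliminaries

We use four standard facts. The first three are Corollary 37.3.2, Theorem 20.2 and Theorem 31.1 of Rockafellar (1970). The fourth is due to Hoffman (1952).

**(F1)** Let a finite continuous concave–convex function be defined on a product of two non-empty closed convex sets, one of them bounded. Then its inf-sup equals its sup-inf.

**(F2)** If a non-empty polyhedron $\mathcal Y$ misses the relative interior of a non-empty convex set $\mathcal S$, some hyperplane separates them and does not contain $\mathcal S$.

**(F3)** Let $\varphi$ be proper convex, let the polyhedron $\mathcal Y$ meet $\operatorname{ri}\operatorname{dom}\varphi$, and let $v=\inf_{\mathcal Y}\varphi$ be finite. Then some $\bar\pi$ satisfies $\varphi(s)\ge v+\bar\pi^\top(s-\nu)$ for all $s$ and all $\nu\in\mathcal Y$.

**(F4)** The distance from a point to the solution set of a feasible finite system of linear inequalities is at most a constant times the point's largest violation.

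### A.2. The Dual Problem

The gain from tolerating an imbalance $\varepsilon\ge0$ is

$$\phi(\varepsilon)=\sup\Big\{v^*-\sum_ic_i(q_i):\ q_i\in\mathcal Q_i,\ \nu\in\mathcal Y,\ \|\sigma(q)-\nu\|_1\le\varepsilon\Big\}.$$

**Lemma 1.** *We have $L^*(R)=\sup_{\varepsilon\ge0}\{\phi(\varepsilon)-R\varepsilon\}$, and $L^*(R)\to0$.*

*Proof.* Summing the terms in Definition 1 gives

$$L(\pi)=\sup_{q,\nu}\Big\{v^*-\sum_ic_i(q_i)+\pi^\top(\sigma(q)-\nu)\Big\}. \tag{2}$$

The identity follows from (F1). Since the sets $\mathcal Q_i$ are compact and $\mathcal Y$ is closed, $\phi$ is bounded and $\phi(\varepsilon)\to0$ as $\varepsilon\downarrow0$. Hence $L^*(R)\to0$. ∎

## Appendix B. Proofs

### Proof of Theorem 1

Properties 2 and 3 follow from property 4 for single agents. Properties 1 and 4 form a finite system of linear inequalities in $\pi$. It has one inequality for each generating point and each generating ray of the polyhedra in property 1, and one for each coalition with $W(S)>-\infty$.

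Suppose $L(\pi)<\infty$. Then the ray inequalities hold, and each point inequality is violated by at most $L(\pi)$. Payments within a coalition cancel, so

$$W(S)\le\sum_{i\in S}\big(\mathrm{Prof}_i(\pi)+L_i(\pi)\big).$$

Thus every inequality of the system is violated by at most $L(\pi)$.

By Lemma 1, the violations can be made arbitrarily small. The right-hand sides for which a finite linear system is feasible form a finitely generated, hence closed, cone. So the system is feasible.

By (F4), there is $H_0$ such that every $\pi$ with $L(\pi)<\infty$ has an admissible $\pi'$ with $\|\pi'-\pi\|_\infty\le H_0L(\pi)$. We have $L_0(\pi')=0$, and each $L_i$ with $i\in\mathcal I$ is Lipschitz because $\mathcal Q_i$ is compact. Hence $L(\pi')\le HL(\pi)$ for a constant $H$.

Take $\pi$ optimal for the cap $R-1$. For large $R$ we have $H_0L(\pi)\le1$, and so $\|\pi'\|_\infty\le R$. ∎

### Proof of Theorem 2

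We begin with a single bid. SOC constraints are linear matrix inequalities in arrow form, so each strategy set is described by one block-diagonal inequality.

**Lemma 2.** *Let $\mathcal Q=\{q:A(q)\succeq0\}$ be compact and contain $0$, where $A$ is affine. Let $U$ be a subspace of dimension $c$. Then*

$$\operatorname{dist}(q,\mathcal Q\cap U)=O\big(\operatorname{dist}(q,U)^{2^{-c}}\big)\qquad\text{for }q\in\mathcal Q.$$

*Proof.* We use induction on $c$. The case $c=0$ is trivial. Let $u$ be the projection of $q$ onto $U$, and put $\delta=\|q-u\|$, which is bounded. Let $E$ be the common kernel of the matrices $A(u')$, $u'\in U$.

Suppose some $\bar u\in U$ makes $A(\bar u)$ positive definite on $E^\perp$. The least eigenvalue of $A(u)$ is at least $-O(\delta)$. Hence $(1-\theta)u+\theta\bar u\in\mathcal Q\cap U$ for some $\theta\in[0,1]$ with $\theta=O(\delta)$. The distance in question is then $O(\delta)$.

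Otherwise, separation gives a non-zero $Z\succeq0$ with range in $E^\perp$ such that $\langle Z,A(\cdot)\rangle\le0$ on $U$. This affine function is therefore constant on $U$. It vanishes there because $A(0)\succeq0$. Thus $\langle Z,A(q)\rangle=O(\delta)$.

Let $a$ be an eigenvector of $Z$ with a positive eigenvalue. Then

$$\|A(q)a\|^2\le\|A(q)\|\,a^\top A(q)a=O(\delta).$$

The set $U'=\{u'\in U:A(u')a=0\}$ therefore contains $\mathcal Q\cap U$, and in particular $0$, so it is a subspace. It is proper in $U$ because $a\notin E$. Also

$$\operatorname{dist}(q,U')=O(\delta+\|A(q)a\|)=O(\delta^{1/2}).$$

Apply the induction hypothesis to $U'$. ∎

**Reduction of the market.** Use the coordinates of Section 4.1, and translate so that $q^*=0$ and $\nu^*=0$. Every $\mathcal Q_i$ now contains $0$, and so does $\mathcal Y$.

Start from $V_n^0=\mathbb R^m$ at every node. Given subspaces $V_n^j$, put

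$$\mathcal Q_i^j=\{(x,w)\in\mathcal Q_i:x\in V_{n_i}^j\},\qquad \mathcal S^j=\sigma\Big(\prod_i\mathcal Q_i^j\Big).$$

If $\mathcal Y$ meets $\operatorname{ri}\mathcal S^j$, stop and put $J=j$. Otherwise (F2) gives a vector $\pi^{j+1}$ that is non-positive on $\mathcal S^j$, not identically zero there, and non-negative on $\mathcal Y$. Setting all decisions but one to zero, we obtain

$$(\pi_{n_i}^{j+1})^\top x\le0\ \text{ on }\mathcal Q_i^j,\qquad (\pi^{j+1})^\top\nu\ge0\ \text{ on }\mathcal Y. \tag{3}$$

Put $V_n^{j+1}=V_n^j\cap(\pi_n^{j+1})^\perp$. Node $n$ is *cut at stage $j+1$* if $V_n^{j+1}\ne V_n^j$.

Some node is cut at every stage, so the process stops. By (3) and induction, every feasible dispatch lies in $\prod_i\mathcal Q_i^j$ for every $j$. Write $r_n^j=m-\dim V_n^j$.

A *route* is a sequence of steps $(\eta_1,j_1),\dots,(\eta_K,j_K)$, made of nodes and stages with $j_1<\dots<j_K$, such that:

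- node $\eta_k$ is cut at stage $j_k$;
- for $k<K$, node $\eta_k$ is cut again at some stage in $(j_k,j_{k+1}]$.

Its *length* is $\sum_k(d-r_{\eta_k}^{j_k})$. The empty route has length $0$. Let $\ell$ be the largest length of a route.

**Lemma 3.** *If $q_i\in\mathcal Q_i$ for all $i$, $\nu\in\mathcal Y$ and $\|\sigma(q)-\nu\|_1\le\varepsilon\le1$, then $\operatorname{dist}(q_i,\mathcal Q_i^J)=O(\varepsilon^{2^{-\ell}})$ for all $i$.*

*Proof.* Let $\ell_j$ be the largest length of a route that is empty or whose last node is cut again at a stage in $(j_K,j]$. This is non-decreasing in $j$. We show by induction that

$$\operatorname{dist}(x_i,V_{n_i}^j)=O(\varepsilon^{2^{-\ell_j}})\quad\text{for all }i. \tag{4}$$

The case $j=0$ is trivial. Assume (4) up to stage $j$, and let $i$ be at node $n$.

If $n$ has not been cut by stage $j$, then $q_i\in\mathcal Q_i^j$. Otherwise, let $s\le j$ be the last stage at which $n$ was cut. The subspace $V_n^s\times\mathbb R^h$ has dimension $d-r_n^s$. So (4) at stage $s$ and Lemma 2 give

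$$\operatorname{dist}(q_i,\mathcal Q_i^j)=O(\varepsilon^{2^{-\ell'}}),\qquad \ell'=\ell_s+d-r_n^s. \tag{5}$$

Appending $(n,s)$ to a route that attains $\ell_s$ gives a route of length $\ell'$. Hence $\ell'\le\ell$. If $n$ is cut at stage $j+1$, then also $\ell'\le\ell_{j+1}$.

Now let $j<J$, and put $\tau_i=(\pi_{n_i}^{j+1})^\top x_i$. There are two cases.

- If $n_i$ is cut at stage $j+1$, then (3) and the preceding paragraph give $\tau_i\le O(\varepsilon^{2^{-\ell_{j+1}}})$.
- If it is not, then $\pi_{n_i}^{j+1}$ is orthogonal to $V_{n_i}^j$, and (4) gives the same bound.

The second inequality in (3) gives $\sum_i\tau_i\ge-O(\varepsilon)$. Therefore $|\tau_i|=O(\varepsilon^{2^{-\ell_{j+1}}})$ for every $i$. Since

$$\operatorname{dist}(x_i,V_{n_i}^{j+1})=O\big(\operatorname{dist}(x_i,V_{n_i}^j)+|\tau_i|\big),$$

this proves (4) at stage $j+1$. The lemma follows from (5) with $j=J$. ∎

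**Lemma 4.** *We have $\ell\le D(N)$. If some feasible dispatch leaves every line strictly below its limit, then $\ell\le D(1)$.*

*Proof.* Suppose such a dispatch exists. Its injection vector lies in $\mathcal Y$ and in every $\mathcal S^j$, so it minimizes every $\pi^j$ over $\mathcal Y$. No line limit is active there. Hence $\pi^j$ vanishes on $\{\nu:\sum_n\nu_n=0\}$, which means that $\pi_n^j$ does not depend on $n$. Then $r_n^j=j$ for all $n$, and $\ell\le\sum_{j=1}^m(d-j)=D(1)$.

We turn to the general case.

*Two kinds of stages.* The set $\mathcal Y$ contains the subspace on which $y=0$ and $\sum_nz_n=0$. So the global-good part of $\pi_n^j$ is a vector $\lambda^j$ that does not depend on $n$.

Let $g^j\le M$ be the dimension of the span of $\lambda^1,\dots,\lambda^j$. Let $e_n^j\le T$ be the dimension of the space of vectors in the span of $\pi_n^1,\dots,\pi_n^j$ whose global part is zero. Both are non-decreasing in $j$, and $r_n^j=g^j+e_n^j$.

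Call a stage *global* if $g$ increases at it, and *local* otherwise. At a global stage every node is cut. At a local stage, node $n$ is cut exactly when $e_n$ increases. Steps inherit the type of their stage.

*From routes to words.* Take a non-empty route. If a global stage $s$ lies strictly between $j_k$ and $j_{k+1}$, insert the step $(\eta_{k+1},s)$. The result is a route that is at least as long. So assume there is no such stage.

Say that a local step $k$ *charges* the node $\eta_k$. If $k>1$ and $\eta_{k-1}\ne\eta_k$, it also charges $\eta_{k-1}$. Whenever step $k$ charges $n$, the number $e_n$ increases at some stage in $(j_{k-1},j_k]$, where $j_0=0$. These intervals are disjoint. Hence:

$(*)$ there are at most $M$ global steps, and each node is charged at most $T$ times.

Let $\hat g_k$ count the global steps among the first $k$ steps. Let $\hat e_k$ count the charges to $\eta_k$ by the first $k$ steps. Then $r_{\eta_k}^{j_k}\ge\hat g_k+\hat e_k$. It therefore suffices to bound

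$$\Lambda=\sum_k(d-\hat g_k-\hat e_k)$$

over all words of nodes, with each letter marked global or local, that satisfy $(*)$. Every term is at least $h\ge0$.

*Normalization.* If a visited node is charged fewer than $T$ times, insert a local step at that node directly after its last step. If there are fewer than $M$ global steps, append one at the last node. Neither operation changes an existing term. So assume that every visited node is charged exactly $T$ times and that there are exactly $M$ global steps.

For a global step $k$, let $\kappa_k$ be $\hat e_k$ plus the number of local steps after $k$. Then

$$\Lambda=\sum_{k\text{ local}}(d-\hat e_k)+\sum_{g=1}^M(d-g)-\sum_{k\text{ global}}\kappa_k. \tag{6}$$

Exactly $T$ local steps charge $\eta_k$, and $\hat e_k$ of them precede $k$. Thus $\kappa_k\ge T$.

*Counting.* Call a node *full* if $T$ local steps occur at it. Let there be $f$ full nodes, and put

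$$b=(f-1)^+,\qquad \alpha=\sum_{j=1}^{T-1}(d-j).$$

The local steps at one node have distinct values $\hat e_k\in\{1,\dots,T\}$. So the first sum in (6) is at most $N\alpha+(b+1)(d-T)$.

A full node is never charged by a step at another node, so the word leaves it only by global steps. Order the full nodes by their first local steps. For $l=1,\dots,b$, some global step lies between the first local steps of the $l$-th and $(l+1)$-th full nodes. It precedes all local steps at the last $b+1-l$ full nodes, so its $\kappa$ is at least $T(b+1-l)$.

These $b$ global steps are distinct. Hence $b\le\min\{N-1,M\}$, and

$$\sum_{k\text{ global}}\kappa_k\ \ge\ T(M-b)+T\binom{b+1}2\ =\ TM+T\binom b2.$$

Substituting into (6) gives $\Lambda\le D_b$, where

$$D_b=N\alpha+(b+1)(d-T)+\sum_{g=1}^M(d-T-g)-T\binom b2. \tag{7}$$

Now $D_0=(N-1)\alpha+\sum_{j=1}^m(d-j)$, and the increments $D_b-D_{b-1}=d-bT$ decrease with $b$. So the maximum of $D_b$ over $0\le b\le\min\{N-1,M\}$ is $D(N)$. ∎

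**Conclusion of the proof.** Define

$$\varphi(s)=\min\Big\{\sum_ic_i(q_i):\ q_i\in\mathcal Q_i^J,\ \sigma(q)=s\Big\}.$$

This is a proper convex function with domain $\mathcal S^J$, and $\min_{\mathcal Y}\varphi=v^*$. By the stopping rule and (F3), some $\bar\pi$ satisfies

$$v^*-\sum_ic_i(q_i')\le\bar\pi^\top(\nu-\sigma(q'))\qquad\text{for all }q_i'\in\mathcal Q_i^J,\ \nu\in\mathcal Y. \tag{8}$$

Take $(q,\nu)$ with imbalance at most $\varepsilon\le1$, and let $q_i'$ be the point of $\mathcal Q_i^J$ nearest to $q_i$. Put $\gamma=2^{-D}$. By Lemmas 3 and 4, $\|q_i-q_i'\|=O(\varepsilon^\gamma)$.

The costs are Lipschitz on the strategy sets, so (8) gives $\phi(\varepsilon)\le C_0\varepsilon^\gamma$ for a constant $C_0$. Since $\phi$ is bounded, we may take this to hold for all $\varepsilon\ge0$.

If $D=0$, Lemma 1 gives $L^*(C_0)=0$, so an equilibrium exists. If $D\ge1$, it gives

$$L^*(R)\le\sup_{\varepsilon\ge0}\{C_0\varepsilon^\gamma-R\varepsilon\}=O(R^{-\gamma/(1-\gamma)})=O(R^{-1/(2^D-1)}).$$

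Theorem 1 supplies admissible prices with the same rate. ∎

*Justification of Remark 1.* If all participants can abstain, the subspaces $V_n^J$ coincide, by the first paragraph of the proof of Lemma 4. Call this subspace $V$. Before translation, the restriction reads $x_i-x_i^*\in V$. The zero dispatch is feasible, so $x_i^*\in V$, and the restriction is just $x_i\in V$. By (2) and (8), $\bar\pi$ is an equilibrium price vector of the restricted market.

### Proof of Theorem 3

Take the market of Section 4.2, with $b$ chosen to maximize (7). The dispatch in which all converters and sinks are idle is feasible.

We show that every converter is idle in every feasible dispatch, by induction along the list of goods. Fix a good, and suppose that all converters with earlier inputs are idle. Ignoring the two fixed participants, nobody sells this good or an earlier one.

- If the good is global, its balance equation shows that nobody buys it.
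- If it is the local good of hour $t$ at node $n$, nobody sells the local good of hour $t$ at nodes $1,\dots,n$. Net sales at these nodes must be non-negative, by the limit on line $(n,n+1)$, or by balance if $n=N$. So again nobody buys it.

A converter with this input therefore has $u_0=0$ and is idle. This completes the induction, and $v^*=0$.

Now let $\varepsilon\le1$ units of the first good be taken without being supplied. Each converter buys what the previous link delivers and sets $u_l=\sqrt{u_{l-1}}$. It passes on its last output and sells its other outputs to the sink at its node.

The network carries the global goods. For $n<N_0$, it also carries the last good of $B_n$ to node $n+1$. All quantities carried are at most $1$, so all line limits hold.

The last converter obtains the value $\varepsilon^{2^{-k}}$, where $k$ is the sum of $d-r$ over all converters. The values of $r$ are as follows:

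- $1,\dots,T-1$ at each node $n<N_0$;
- $1,\dots,T$ at node $N_0$;
- $\beta,\dots,\beta+T$ at node $N_0+\beta$, for $1\le\beta\le b$;
- additionally, $T+b+1,\dots,T+M$ at node $N$.

Hence

$$k=N_0\alpha+(d-T)+\sum_{\beta=1}^b\sum_{e=0}^T(d-\beta-e)+\sum_{g=b+1}^M(d-T-g).$$

The inner sum equals $\alpha+(d-T)+(d-T-\beta)-T(\beta-1)$. Therefore $k=D_b=D(N)$.

Thus $\phi(\varepsilon)\ge\varepsilon^\gamma$ for $\varepsilon\le1$. Lemma 1, with $\varepsilon=(\gamma/R)^{1/(1-\gamma)}$, gives the stated bound.

For $N=1$ there are no fixed participants, so everyone can abstain. Placing that market at one node of any network proves the last claim. ∎

### Proof of Corollary 1

Regard the market as having one node, one hour and $Nm$ commodities. Each participant trades only the commodities of its original node. The network operator becomes a participant with zero cost, sales $-\nu$ and $h_0$ state variables. It can abstain if $0\in\mathcal Y$, after a translation of its state variables.

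Profits and lost opportunity costs are unchanged, and revenue adequacy becomes cost recovery for this participant. Apply Theorem 2. ∎

## References

Borwein, J.M., Wolkowicz, H., 1981. Regularizing the abstract convex program. *J. Math. Anal. Appl.* 83, 495–530.

Danilov, V.I., Sotskov, A.I., 1990. A generalized economic equilibrium. *J. Math. Econ.* 19, 341–356.

Florig, M., 2001. Hierarchic competitive equilibria. *J. Math. Econ.* 35, 515–546.

Gale, D., 1967. A geometric duality theorem with economic applications. *Rev. Econ. Stud.* 34, 19–24.

Gribik, P.R., Hogan, W.W., Pope, S.L., 2007. Market-clearing electricity prices and energy uplift. Working paper, Harvard University.

Guo, C., Henderson, L., Cory-Wright, R., Yang, B., 2026. Pricing discrete and nonlinear markets with semidefinite relaxations. arXiv:2602.15722.

Hoffman, A.J., 1952. On approximate solutions of systems of linear inequalities. *J. Res. Natl. Bur. Stand.* 49, 263–265.

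Lourenço, B.F., 2021. Amenable cones: error bounds without constraint qualifications. *Math. Program.* 186, 1–48.

Luo, Z.-Q., Sturm, J.F., 2000. Error analysis. In: *Handbook of Semidefinite Programming*. Kluwer, 163–189.

Misra, S., Vuffray, M., Zlotnik, A., Rudkevich, A.M., 2026. General revenue adequacy conditions for energy transport networks. arXiv:2605.21620.

Ndrio, M., Winnicki, A., Bose, S., 2019. Pricing economic dispatch with AC power flow via local multipliers and conic relaxation. arXiv:1910.10673.

Nishijima, M., Li, G., Lourenço, B.F., 2026. Radial-type error bounds for semidefinite feasibility problems without strict feasibility: qualitative estimates and asymptotic tightness. arXiv:2608.09013.

Ratha, A., Pinson, P., Le Cadre, H., Virag, A., Kazempour, J., 2021. Moving from linear to conic markets for electricity. arXiv:2103.12122. Theorem numbers refer to the arXiv version.

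Rockafellar, R.T., 1970. *Convex Analysis*. Princeton University Press.

Samuelson, P.A., 1952. Spatial price equilibrium and linear programming. *Am. Econ. Rev.* 42, 283–303.

Shapley, L.S., Shubik, M., 1969. On market games. *J. Econ. Theory* 1, 9–25.

Sturm, J.F., 2000. Error bounds for linear matrix inequalities. *SIAM J. Optim.* 10, 1228–1248.
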